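# A Direct Proof of Waldschmidt's Measure of Simultaneous Approximation for Logarithms of Algebraic Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of M. Waldschmidt's lower bound for the distance between a matrix of logarithms of algebraic numbers and a matrix of small rank. One determinant covers all cases. It is nonzero by a dimension count, and small because the exponential function is close to its Taylor polynomial. Neither the effective algebraic subgroup theorem nor a general zero estimate is used.

## § 1. From Mahler's Problem to Matrices of Logarithms

A theorem of K. Mahler from 1953 [5] states that, for every large integer $b$, the distance from $e^b$ to $\mathbb Z$ is at least $b^{-40b}$. The question whether $|e^b-a|\ge a^{-c}$ for positive integers $a$ and $b$, with $c$ an absolute constant, is the starting point of Waldschmidt's paper [10]. He extends it to conjectures on several logarithms of algebraic numbers. His main result in their direction, Theorem 1 below, treats logarithms arranged in a matrix. It is a variant of Theorem 10.1 of D. Roy and Waldschmidt [8].

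The proof in [10] rests on the effective algebraic subgroup theorem [9], and through it on P. Philippon's zero estimate [7]. That theorem is applied twice, and each time an obstructing subgroup has to be analysed. Matrices with one row or one column are left to Theorem 8.1 of [8]. The book [11], Chap. 13 and 14, also reaches estimates of this kind through a general subgroup theorem. For the underlying qualitative result, due to Waldschmidt and D. Masser, see the exposition by S. Dasgupta [3].

Here we argue directly, with three simplifications.

- The zero estimate is proved in full (§ 3.2). A count of monomials produces a subvariety with a period, and the period reduces the question to counting the roots of a polynomial in one variable. No intersection theory and no description of algebraic subgroups is needed.
- The analytic estimate is the remark that truncating the exponential series leaves a matrix of at most half the full rank. No Schwarz lemma is needed.
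- One argument (§ 3.3) gives both ranges of the theorem, for matrices of every size.

Several ideas are borrowed. The group, the points and the orders of magnitude of the parameters are those of [10]. So are the two elementary remarks at the start of § 3.1, which we prove again. Interpolation determinants are due to M. Laurent [4]. The descending chain of zero sets comes from Masser [6], and the use of multiplicities along an analytic subgroup from G. Wüstholz [12] and Philippon [7]. Our Lemma 3 is in substance a special case of Philippon's estimate, and the count in Lemma 2 is a weighted form of a classical proof of Bézout's inequality.

## § 2. Approximation by Matrices of Small Rank

We write $\mathrm h$ for the absolute logarithmic Weil height. Number fields are subfields of $\mathbb C$.

**Definition.** A complex $m\times n$ matrix $\mathtt L=(\lambda_{ij})$ satisfies the *linear independence condition* if
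$$\lambda(t,s):=\sum_{i=1}^m\sum_{j=1}^n t_is_j\lambda_{ij}\neq0$$
whenever $t\in\mathbb Z^m$ and $s\in\mathbb Z^n$ are both nonzero.

The following data are common to the two theorems. Let $m,n,r$ be positive integers, and put
$$\theta=\frac{r(m+n)}{mn}.$$
Let $K$ be a number field of degree $D$. Let $\mathtt L$ satisfy the linear independence condition, with all $\alpha_{ij}=e^{\lambda_{ij}}$ in $K$. Let $h_1$ satisfy, for all $i,j$,
$$h_1\ge \mathrm h(\alpha_{ij}),\qquad h_1\ge|\lambda_{ij}|/D,\qquad h_1\ge1/D .$$
Finally, let $\mathtt B=(\beta_{ij})$ be a complex $m\times n$ matrix of rank $\le r$, and put
$$\varepsilon=\sum_{i=1}^m\sum_{j=1}^n|\lambda_{ij}-\beta_{ij}|.$$

**Theorem 1** ([10], Theorem 1). — *Suppose that all $\beta_{ij}$ lie in $K$, and let $h_2$ satisfy*
$$h_2\ge\max_{i,j}\mathrm h(\beta_{ij}),\qquad h_2\ge\log(Dh_1),\qquad h_2\ge\log D,\qquad h_2\ge1 .$$
*Then $\varepsilon\ge e^{-c_1\Phi_1}$, where $c_1>0$ depends only on $m,n,r$ and*
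$$\Phi_1=\begin{cases}Dh_1(Dh_2)^\theta&\text{if }Dh_1\ge(Dh_2)^{1-\theta},\\[2pt] (Dh_1)^{1/(1-\theta)}&\text{if }Dh_1<(Dh_2)^{1-\theta}.\end{cases}$$

**Remark 1.** Since $Dh_1\ge1$ and $Dh_2\ge1$, the second range occurs only when $\theta<1$. It is therefore covered by the next statement, in which $\mathtt B$ need not be algebraic.

**Theorem 2** ([10], Theorem 2). — *Suppose that $\theta<1$. Then $\varepsilon\ge e^{-c_2\Phi_2}$, where $c_2>0$ depends only on $m,n,r$ and*
$$\Phi_2=(Dh_1)^{1/(1-\theta)}.$$

**Remark 2.** With Liouville's inequality as its only arithmetic tool, our argument proves the first range of Theorem 1, and proves Theorem 2 with $\max\{\Phi_2,D\log(2D)\}$ in place of $\Phi_2$. The term $D\log(2D)$ is plainly superfluous if $h_1\ge1$. To discard it for all admissible $h_1$ we quote a height bound of F. Amoroso and S. David, in Lemma 1 and nowhere else. This comparison is not discussed in [10], although it arises there too: § 3.5 of that paper begins with a lower bound containing the factor $2^{-D}$.

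**Remark 3.** Any proof of Theorem 2 must involve a bound of Lehmer type, because the theorem implies one. Take $(m,n,r)=(3,2,1)$, an integer $Q\ge8$, and six multiplicatively independent elements of $K$ of height $\le Q^{-7}/D$. By Dirichlet's theorem there is a positive integer $q\le Q^6$ such that their $q$-th powers have logarithms of modulus $\le8/Q$. Theorem 2, with $h_1=1/D$ and $\mathtt B=0$, gives $Q\le48e^{c_2}$. So the largest of six such heights is always at least a positive constant times $1/D$.

## § 3. Proofs

The statements are invariant under transposition, so we assume $m\ge n$. We put $d=r+m$ and $[T]=\{0,1,\dots,T\}$. For a multi-index $\sigma$, the sum of its entries is $|\sigma|$. The letter $c$ and the symbols $\ll$, $\gg$, $\asymp$ refer to positive constants depending only on $m,n,r$.

### 3.1. Auxiliary results

For $t\in\mathbb Z^m$ and $s\in\mathbb Z^n$ put $\alpha(t,s)=e^{\lambda(t,s)}$. Then
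$$\{t:\alpha(t,s)=1\}\ \text{ is cyclic if }s\ne0,\qquad \{s:\alpha(t,s)=1\}\ \text{ is cyclic if }t\ne0.\tag{1}$$
Indeed, by the linear independence condition, $\lambda$ embeds each of these groups in $2\pi\sqrt{-1}\,\mathbb Z$. They may be trivial.

Next, write $\beta_{ij}=x_i\cdot y_j$ with $x_i,y_j\in\mathbb C^r$, as follows. Select columns of $\mathtt B$ forming a basis of its column space, and add zero columns until there are $r$. Let the $x_i$ be the rows of the resulting matrix. Let $y_j$ consist of the coordinates of the $j$-th column of $\mathtt B$ in the basis, followed by zeros. By Cramer's rule, every nonzero coordinate of an $x_i$ or a $y_j$ is an entry of $\mathtt B$ or, up to sign, a quotient of two minors of $\mathtt B$. We set
$$x(t)=\sum_it_ix_i,\qquad y(s)=\sum_js_jy_j,\qquad \beta(t,s)=x(t)\cdot y(s),$$
so that
$$|\lambda(t,s)-\beta(t,s)|\le\varepsilon\,\max_i|t_i|\,\max_j|s_j|.\tag{2}$$

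We quote two facts about heights. The first is standard ([11], Chap. 3) and contains Liouville's inequality. The *length* $\mathrm L(F)$ of a polynomial is the sum of the absolute values of its coefficients.

• *For nonzero $F\in\mathbb Z[Y_1,\dots,Y_k]$, for $\vartheta_1,\dots,\vartheta_k\in K$ and for $\vartheta\in K^\times$,*
$$\mathrm h\bigl(F(\vartheta_1,\dots,\vartheta_k)\bigr)\le\log \mathrm L(F)+\sum_i(\deg_{Y_i}F)\,\mathrm h(\vartheta_i),\qquad \bigl|\log|\vartheta|\bigr|\le D\,\mathrm h(\vartheta)=D\,\mathrm h(1/\vartheta).\tag{3}$$

The second is the theorem of Amoroso and David [1]; a simplified and explicit version is in [2].

• *For each $k\ge1$ there are positive numbers $a_k,b_k$ such that any $k$ multiplicatively independent elements $\vartheta_1,\dots,\vartheta_k$ of a number field of degree $D$ satisfy*
$$\mathrm h(\vartheta_1)\cdots\mathrm h(\vartheta_k)\ge a_kD^{-1}(\log 3D)^{-b_k}.\tag{4}$$

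**Lemma 1.** — *If $\theta<1$, then $\Phi_2\gg D\log(2D)$.*

*Proof.* From $2/m\le\theta<1$ we get $m\ge3$, hence $1/(m-1)<\theta$. Let $\theta'$ be the midpoint of these two numbers. By (1), some $m-1$ of the numbers $\alpha_{11},\dots,\alpha_{m1}$ are multiplicatively independent. So (4) gives $h_1\gg D^{-\theta'}$, and $\Phi_2\gg D^{(1-\theta')/(1-\theta)}$. The last exponent exceeds $1$. ∎

### 3.2. A zero estimate

Let $G=\mathbb C^r\times(\mathbb C^\times)^m$, with coordinates $(z,X)$ and with its group law written as a product. Define homomorphisms from $\mathbb Z^n$ and from $\mathbb C^r$ to $G$ by
$$\gamma_s=\Bigl(y(s),\ \prod_j\alpha_{1j}^{s_j},\dots,\prod_j\alpha_{mj}^{s_j}\Bigr),\qquad \varphi(w)=\bigl(w,\ e^{x_1\cdot w},\dots,e^{x_m\cdot w}\bigr).$$
For a polynomial $f$ on $G$ put
$$\mathcal D^\sigma f(g)=\partial_w^\sigma f\bigl(g\varphi(w)\bigr)\big|_{w=0}.$$
These operators commute with translations, and $\mathcal D^\sigma\mathcal D^{\sigma'}=\mathcal D^{\sigma+\sigma'}$.

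Fix integers $N\ge0$ and $T\ge1$. Let $\mathcal P$ be the space spanned by the monomials $z^\tau X^t$ with $|\tau|\le N$ and $t\in[T]^m$. It is stable under translations and under the $\mathcal D^\sigma$.

**Lemma 2.** — *Let $\mathcal V\subset G$ be the zero set of a family $\mathcal F\subset\mathcal P$, and let $Z\subset G$ be an irreducible subvariety with $\dim Z=\dim\mathcal V$. Let $Z_1,\dots,Z_\nu$ be distinct translates of $Z$ on which $\mathcal D^\sigma f$ vanishes for all $f\in\mathcal F$ and $|\sigma|\le N$. Then $\nu\le d^dT^m$.*

*Proof.* We first cut the $Z_j$ down to points. Number the coordinates so that, as functions on $Z$, the coordinates $z_1,\dots,z_a$ form a transcendence basis of $\mathbb C(z_1,\dots,z_r)$, and $X_1,\dots,X_b$ complete them to a transcendence basis of $\mathbb C(Z)$. The same then holds on each $Z_j$. Put
$$\mathrm{pr}=(z_1,\dots,z_a,X_1,\dots,X_b),\qquad p=r-a,\qquad q=m-b.$$
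Since $a+b=\dim\mathcal V$, a general fibre $\Pi\simeq\mathbb C^p\times(\mathbb C^\times)^q$ of $\mathrm{pr}$ meets $\mathcal V$ in a finite set. It also contains distinct points $\xi_j\in Z_j$ at which $Z_j$ is smooth and $\mathrm{pr}$ is a system of local coordinates on $Z_j$.

Fix $j$. For small $w\in\{0\}^a\times\mathbb C^p$, let $\zeta(w)$ be the point of $Z_j$ near $\xi_j$ for which $\zeta(w)\varphi(w)\in\Pi$. It depends holomorphically on $w$. Its coordinates $z_1,\dots,z_a$ are constant. The other coordinates $z_l$ are algebraic functions of these on $Z_j$, so they are constant too. Thus
$$\zeta(w)\varphi(w)=\bigl(z(\xi_j)+w,\ \psi(w)\bigr)$$
with $\psi$ holomorphic. As local coordinates on $\Pi$ at $\xi_j$ we take
$$w_l=z_l-z_l(\xi_j)\quad(a<l\le r),\qquad v_i=X_i-\psi_i(w)\quad(b<i\le m).$$
Give weight $1$ to each $w_l$ and weight $N+1$ to each $v_i$. For $f\in\mathcal F$, the hypothesis and Taylor's formula give $f(\zeta(w)\varphi(w))=O(|w|^{N+1})$. This is the restriction of $f$ to $v=0$. Hence every monomial in the expansion of $f|_\Pi$ at $\xi_j$ has weight $\ge N+1$.

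Now let $R$ be the coordinate ring of $\Pi$, and $J$ the ideal generated in it by $\mathcal F$. We estimate $\dim R/J^k$ in two ways, for $k$ a large multiple of $d$.

As $\mathcal V\cap\Pi$ is finite, there is a finite-dimensional subspace $R_0$ with $R=R_0+\sum_{f\in\mathcal F}fR$. By iteration, $R/J^k$ is spanned by the products of an element of $R_0$ with fewer than $k$ elements of $\mathcal F$. So, for some $k_0$ independent of $k$,
$$\dim R/J^k\le(kN+k_0)^p(kT+k_0)^q.$$

On the other hand, at $\xi_j$ the elements of $J^k$ involve only monomials of weight $\ge k(N+1)$. The monomials of degree $<(N+1)k/d$ in each $w_l$ and $<k/d$ in each $v_i$ have smaller weight. They are therefore linearly independent modulo $J^k$ in the completed local ring at $\xi_j$. The finite-dimensional algebra $R/J^k$ is the product of its completed local rings, so
$$\dim R/J^k\ge\nu\,(N+1)^p(k/d)^{p+q}.$$
Letting $k\to\infty$ gives $\nu\le d^{p+q}T^q\le d^dT^m$. ∎

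**Lemma 3.** — *Let $S$ be a positive integer such that*
$$(S+1)^n>d^dT^m,\qquad (N+1)(S+1)^{n-1}>T,\qquad TS\varepsilon<1.\tag{5}$$
*If $P\in\mathcal P$ satisfies $\mathcal D^\sigma P(\gamma_s)=0$ for all $|\sigma|\le2dN$ and $s\in[dS]^n$, then $P=0$.*

*Proof.* Suppose that $P\ne0$.

*Step 1: finding a period.* For $0\le k\le d$ let $\mathcal F_k$ be the family of polynomials
$$g\mapsto\mathcal D^\sigma P(\gamma_sg)\qquad(|\sigma|\le2kN,\ s\in[kS]^n),$$
and let $\mathcal V_k$ be its zero set. We have $G\ne\mathcal V_0\supset\dots\supset\mathcal V_d$, and $\mathcal V_d$ contains the identity. So $\dim\mathcal V_k=\dim\mathcal V_{k+1}$ for some $k<d$. Let $Z$ be an irreducible component of $\mathcal V_{k+1}$ of this dimension.

Lemma 2 applies to $\mathcal F_k$ and the translates $\gamma_sZ$ with $s\in[S]^n$. By the first inequality in (5), two of these translates coincide. Hence $\gamma_uZ=Z$ for some $u\in\mathbb Z^n$ with $0<\max_j|u_j|\le S$.

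Pick $g\in Z$. Then $g\gamma_{\ell u}\in Z\subset\mathcal V_1$ for all $\ell\in\mathbb Z$. Write the translate of $P$ by $g$ as $\sum_tp_t(z)X^t$. For $s\in[S]^n$ and $\ell\in\mathbb Z$ we obtain
$$\sum_t\alpha(t,u)^\ell\,\alpha(t,s)\,p_t\bigl(y(s)+\ell y(u)+w\bigr)\,e^{x(t)\cdot w}=O(|w|^{2N+1}).$$

*Step 2: reduction to one variable.* Group the indices $t$ with $p_t\neq0$ according to the value of $\alpha(t,u)$, and let $\mathcal T$ be one class. Each Taylor coefficient in $w$ of the last sum is a linear combination of the sequences $\ell\mapsto\ell^k\omega^\ell$, with $k\ge0$ and $\omega\in\mathbb C^\times$. These sequences are linearly independent. Therefore
$$\sum_{t\in\mathcal T}\alpha(t,s)\,p_t\bigl(y(s)+\ell y(u)+w\bigr)\,e^{x(t)\cdot w}=O(|w|^{2N+1})\tag{6}$$
for all $s\in[S]^n$ and all *complex* $\ell$.

A nonzero polynomial of degree $\le N$ has no zero of order $>2N$, so $\mathcal T$ has at least two elements. By (1), they lie in a progression $t'+kt''$, $0\le k\le T$, where $t'\in\mathcal T$, $\alpha(t'',u)=1$ and $0<\max_i|t''_i|\le T$. The number $\lambda(t'',u)$ is a nonzero multiple of $2\pi\sqrt{-1}$. By (2) and the third inequality in (5), it follows that $\beta(t'',u)\ne0$.

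Put
$$Q(z,Y)=\sum_{k=0}^Tp_{t'+kt''}(z)\,Y^k\ne0,$$
where $p_t=0$ for $t\notin[T]^m$. After division by $\alpha(t',s)e^{x(t')\cdot w}$, the left side of (6) is the composite of $Q$ with the map
$$(w,\ell)\longmapsto\bigl(y(s)+\ell y(u)+w,\ \ \alpha(t'',s)\,e^{x(t'')\cdot w}\bigr).$$
The Jacobian determinant of this map at the origin is $-\alpha(t'',s)\beta(t'',u)\ne0$. Hence *all* partial derivatives of $Q$ of order $\le2N$ vanish at the point $\bigl(y(s),\alpha(t'',s)\bigr)$.

Choose a monomial $z^\tau$ occurring in $Q$ with $|\tau|$ maximal. Then $\partial_z^\tau Q$ is a nonzero polynomial in $Y$ alone, of degree $\le T$. Since $|\tau|\le N$, each $\alpha(t'',s)$ with $s\in[S]^n$ is a root of it of multiplicity $\ge N+1$. A coset of a cyclic group meets $[S]^n$ in at most $S+1$ points, so by (1) there are at least $(S+1)^{n-1}$ distinct such roots. This contradicts the second inequality in (5). ∎

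### 3.3. Proof of Theorems 1 and 2

By Remark 1 there are two cases, which we treat together.

- **Case A:** Theorem 1 with $Dh_1\ge(Dh_2)^{1-\theta}$. Put $H=Dh_2$.
- **Case B:** Theorem 2. Put $H=\Phi_2$.

In both cases the goal is $\varepsilon\ge e^{-c\Phi}$ with $\Phi=Dh_1H^\theta$, and we have $\Phi\ge H\ge1$. Moreover
$$D\log(2\Phi)\ll H.\tag{7}$$
In case A this follows from the conditions on $h_2$. In case B we have $\Phi=H$, and $D\log(2H)\le D\log(2D)+H\ll H$ by Lemma 1. (Enlarging $h_1$ until $\Phi_2\ge D\log(2D)$, instead of using Lemma 1, gives the variant in Remark 2.)

*Step 1: parameters.* Let $C$ be sufficiently large in terms of $m,n,r$. The constants denoted by $c$ or implied by $\ll$ do not depend on $C$. Put
$$T=\bigl\lfloor(CH)^{r/m}\bigr\rfloor,\qquad S=\bigl\lfloor d^d(CH)^{r/n}\bigr\rfloor,\qquad N=\begin{cases}\lfloor C^\theta\Phi/H\rfloor&\text{in case A},\\0&\text{in case B},\end{cases}$$
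$$U=C^\theta\Phi\log C,\qquad V=\Bigl\lfloor\frac{C(N+1)H}{4r}\Bigr\rfloor,\qquad M=\dim\mathcal P=\binom{N+r}{r}(T+1)^m.$$
In case A we have $V\asymp C^{1+\theta}\Phi$. In case B we have $V\asymp C\Phi$ and $\theta<1$. So in both cases $V/U\to\infty$ as $C\to\infty$, uniformly in the data.

We have $N\le V$, and the logarithms of $T$, $S$ and $M$ are $\ll\log V$. Also
$$M\ge\frac{\bigl(C(N+1)H\bigr)^r}{r!}\ge(4V)^r\ge2(2V)^r.\tag{8}$$
From $(N+1)H\le2C^\theta\Phi$, and from the bound $D\log V\ll H\log C$ given by (7), we get
$$Dh_1TS+NH+D(N+1)\log V\ll U.\tag{9}$$

Assume that $\varepsilon\le e^{-V}$. We shall deduce that $V\ll U$.

*Step 2: a nonzero determinant.* We check (5). The first inequality holds by the choice of $S$. The third holds, and even $dTS\varepsilon<1$, because $V$ is large and $\log(TS)\ll\log V$. If $n\ge2$, the second follows from $S\ge T$. If $n=1$, then $\theta\ge1+r/m$, so we are in case A and
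$$N+1>C^\theta H^{\theta-1}\ge T.$$

Consider the matrix with entries $\mathcal D^\sigma(z^\tau X^t)(\gamma_s)$. Its rows are indexed by the $M$ monomials $z^\tau X^t$ of $\mathcal P$, and its columns by the pairs $(\sigma,s)$ with $|\sigma|\le2dN$ and $s\in[dS]^n$. By Lemma 3 it has a nonzero $M\times M$ minor $\Delta$. Leibniz's formula gives the entries as
$$\sum_{\rho\le\sigma}b_\rho\,\alpha(t,s),\qquad\text{where}\quad b_\rho=\binom\sigma\rho\,x(t)^\rho\,(\partial^{\sigma-\rho}z^\tau)\bigl(y(s)\bigr).\tag{10}$$

*Step 3: lower bound.* The $b_\rho$ are polynomials with integer coefficients, of degree $\le(2d+1)N$, in the coordinates of the $x_i$ and $y_j$. The sum of their lengths is at most
$$(mT+N)^{2dN}(ndS)^N\le V^{cN}.$$
In case A these coordinates lie in $K$. By § 3.1 and (3) they have height $\ll h_2=H/D$, hence modulus $\le e^{cH}$. In case B they do not occur, since $N=0$ and the only coefficient is $b_0=1$. In both cases, by (9),
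$$\sum_\rho|b_\rho|\le e^{cU}.\tag{11}$$

Thus $\Delta$ is the value, at elements of $K$, of a polynomial with integer coefficients and of length $\le M!\,V^{cNM}$. Its degree is $\ll MTS$ in each $\alpha_{ij}$, and $\ll MN$ in the coordinates of the $x_i$ and $y_j$. From (3) and (9) we obtain
$$\log|\Delta|\ge-cMU.\tag{12}$$

*Step 4: upper bound.* Let $E(\eta)=\sum_{0\le l<V}\eta^l/l!$. On the rows and columns of $\Delta$, form a second matrix with entries
$$\partial_z^\sigma\bigl(z^\tau E(x(t)\cdot z)\bigr)\Big|_{z=y(s)}=\sum_{\rho\le\sigma}b_\rho\,E^{(|\rho|)}\bigl(\beta(t,s)\bigr).\tag{13}$$
The polynomials $z^\tau E(x(t)\cdot z)$ have degree $<2V$ in $r$ variables, so they span a space of dimension at most $(2V)^r$. By (8), the matrix (13) has rank at most $M/2$.

We compare the two matrices. For $\eta\in\mathbb C$ and $k\ge0$,
$$\bigl|e^\eta-E^{(k)}(\eta)\bigr|\le\sum_{l\ge\max(0,V-k)}\frac{|\eta|^l}{l!}\le e^{k-V+e|\eta|}.$$
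Here $|\rho|\le2dN\ll U$ and $|\lambda(t,s)|\ll Dh_1TS\ll U$. By (2), $|\lambda(t,s)-\beta(t,s)|\le dTSe^{-V}<1$. Therefore
$$|\alpha(t,s)|\le e^{cU},\qquad\bigl|\alpha(t,s)-E^{(|\rho|)}(\beta(t,s))\bigr|\le e^{cU-V}.$$
By (11), the entries (10) and (13) have modulus at most $e^{cU}$ and differ by at most $e^{cU-V}$.

Write each row of $\Delta$ as the corresponding row of (13) plus an error row, and expand by multilinearity. Among the $2^M$ determinants obtained, those with more than $M/2$ rows from (13) vanish. Each of the others has at least $M/2$ error rows. Hence
$$|\Delta|\le2^M\,M!\;e^{cMU-MV/2}.$$

Since $\log(2M)\ll U$, comparison with (12) gives $V\ll U$. This is false once $C$ is fixed large enough in terms of $m,n,r$. For that $C$ we conclude that $\varepsilon>e^{-V}$, with $V\ll C^{1+\theta}\Phi$. Both theorems follow. ∎

## References

[1] Amoroso, Francesco; David, Sinnou – Le problème de Lehmer en dimension supérieure. J. reine angew. Math. **513** (1999), 145–179.

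[2] Amoroso, Francesco; Viada, Evelina – Small points on rational subvarieties of tori. Comment. Math. Helv. **87** (2012), 355–383.

[3] Dasgupta, Samit – Ranks of matrices of logarithms of algebraic numbers I: the theorems of Baker and Waldschmidt–Masser. arXiv:2303.02037 (2023).

[4] Laurent, Michel – Sur quelques résultats récents de transcendance. Astérisque **198–200** (1991), 209–230.

[5] Mahler, Kurt – On the approximation of logarithms of algebraic numbers. Philos. Trans. Roy. Soc. London Ser. A **245** (1953), 371–398.

[6] Masser, David W. – On polynomials and exponential polynomials in several complex variables. Invent. Math. **63** (1981), 81–95.

[7] Philippon, Patrice – Lemmes de zéros dans les groupes algébriques commutatifs. Bull. Soc. Math. France **114** (1986), 355–383.

[8] Roy, Damien; Waldschmidt, Michel – Simultaneous approximation and algebraic independence. Ramanujan J. **1** (1997), 379–430.

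[9] Waldschmidt, Michel – Approximation diophantienne dans les groupes algébriques commutatifs (I): une version effective du théorème du sous-groupe algébrique. J. reine angew. Math. **493** (1997), 61–113.

[10] Waldschmidt, Michel – On a problem of Mahler concerning the approximation of exponentials and logarithms. Publ. Math. Debrecen **56** (2000), no. 3–4; arXiv:math/0001155.

[11] Waldschmidt, Michel – *Diophantine Approximation on Linear Algebraic Groups.* Grundlehren der mathematischen Wissenschaften **326**, Springer, 2000.

[12] Wüstholz, Gisbert – Multiplicity estimates on group varieties. Ann. of Math. **129** (1989), 471–500.
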